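# A short proof of the absorption-time and winner theorems for the conclave process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Cai, Chen, Gong and Li proved that the conclave process with exponent $\alpha>1$ is absorbed after order $\log\log n$ rounds. They found the leading constant and the round in which the winner emerges. We give a short, self-contained proof of these results. Their induction over the level sets of the vote vector is replaced by one estimate for a single mixed Poisson variable. The proof also determines the absorption time up to $O_P(1)$ for $1<\alpha\le2$, and settles their conjecture about the critical exponents $\alpha=2^{1/t}$, $t\ge2$.

## 1. Introduction

Fix $\alpha>1$. The conclave process has $n$ candidates and starts from $X_0(i)=1$ for all $i$. Given $X_t$, the vector $X_{t+1}$ is multinomial with $n$ trials and probabilities
$$X_t(i)^\alpha/Z_t,\qquad Z_t=\sum_iX_t(i)^\alpha .$$
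Let $T$ be the first round in which one candidate gets all $n$ votes, and let $W$ be that candidate. Let $\mathcal L_t$ be the set of *leaders* of round $t$, that is, the maximizers of $X_t$. Let $U$ be the event $\{|\mathcal L_1|=1\}$. Throughout,
$$L=\log n,\qquad \ell=\log\log n,$$
and "whp" means with probability tending to $1$ as $n\to\infty$.

**Previous results.** Benjamini, Cai, Chen, Gong and Li [2] introduced the model and proved the following.

* [2, Theorem 1.3]: If $\alpha\le2$, then $T/\log_\alpha L\to2$ in probability. If $\alpha>2$, the limit is $2$ given $U$, and $1+\alpha/2$ given $U^c$.
* [2, Theorem 1.6]: If $\alpha^{k-1}<2<\alpha^k$, then whp $W\in\mathcal L_k$ and, for $k\ge2$, $W\notin\mathcal L_{k-1}$.

For $\alpha^t=2$ with $t\ge2$, they conjectured that whp round $t$ has a unique leader and this leader loses [2, §1.3]. They also proved that absorption is exponentially slow for $\alpha<1$. That proof is already short, and we do not discuss it.

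We prove both theorems and the conjecture together.

**Theorem.** *Fix $\alpha>1$.*

**(a)** *If $\alpha\le2$, then $T=2\log_\alpha L+O_P(1)$.*

**(b)** *If $\alpha>2$, then*
$$T=\log_\alpha(L^2/\ell)+O_P(1)\ \text{ given }U,\qquad T=\Big(1+\frac\alpha2\Big)\log_\alpha L+O_P(\log\ell)\ \text{ given }U^c.$$

**(c)** *For fixed $t\ge1$, the probability $\mathbb P(W\in\mathcal L_t)$ tends to $1$ if $\alpha^t>2$ and to $0$ if $\alpha^t\le2$. For fixed $t\ge2$, whp $|\mathcal L_t|=1$.*

Here $O_P(f)$ denotes $f$ times a tight sequence of random variables.

**What is new.** To my knowledge, the proof in [2] is the only previous one. It uses nineteen auxiliary results. Its core [2, Lemma 5.6] is a simultaneous induction on six families of events. These control the sizes of the level sets of $X_t$ and the level from which the next leader comes. The cases $\alpha^t<2$, $\alpha^t=2$ and $\alpha^t>2$ are treated separately.

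Our proof has four lemmas, and two changes account for the saving.

1. We couple the leading candidates to i.i.d. *trajectories* (Lemma 2). It then suffices to estimate the ratio $\mathbb P(Y_t=y+1)/\mathbb P(Y_t=y)$ for one trajectory $Y$. This question does not involve $n$, and Robbins' formula answers it (Lemma 4). The critical exponents need no separate treatment.
2. We give the candidate of rank $r$ an error margin proportional to $\log r$. One lemma then covers the whole evolution from the decisive round to absorption (Lemma 1).

The error terms in (a) and (b) and the critical case of (c) are also new.

**Credit.** The principle that the logarithmic lead is multiplied by about $\alpha$ in each round comes from [2], which also uses Poissonization one round at a time. Lemma 3 is an elementary occupancy estimate similar to [2, Lemma 3.7]. The threshold $\alpha^t=2$ corresponds to the known $e^{-\sqrt x}$ threshold for sampling a process at a heavy-tailed time [1, 3]. No result of [1, 2, 3] is used below.

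**Conventions.** The positive constants $c,c',C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\alpha$ and other fixed parameters. We take $n$ large and put
$$n_0=\lceil n^{1/3}\rceil,\qquad k=\min\{t\ge1:\alpha^t>2\}.$$

## 2. Two standard tools

**Chernoff's bound in square-root form** (compare [4]). If $Y$ is binomial or Poisson with mean $\mu$, then
$$\mathbb P\big(|\sqrt Y-\sqrt\mu|\ge u\big)\le2e^{-u^2}\qquad(u\ge0).\tag{1}$$
Indeed, the usual Chernoff exponent at $x$ is $x\log(x/\mu)-x+\mu$. This is at least $(\sqrt x-\sqrt\mu)^2$, because $\log(x/\mu)\ge2(1-\sqrt{\mu/x})$.

**Order statistics.** Let $Y$ have a positive mass function $p$ on $\{0,1,2,\dots\}$, and let $H(y)=-\log\mathbb P(Y\ge y)$. Then
$$\Delta H(y):=H(y+1)-H(y)=-\log\Big(1-\frac1{R(y)}\Big),\qquad R(y)=\sum_{d\ge0}\frac{p(y+d)}{p(y)}.\tag{2}$$
If $\eta$ is standard exponential, then $\max\{y:H(y)\le\eta\}$ has the law of $Y$. Hence the ordered values $y_1\ge\dots\ge y_K$ of $K$ independent copies of $Y$ can be realized so that $H(y_r)\le\eta_r<H(y_r+1)$, where $\eta_1>\dots>\eta_K$ are ordered independent standard exponentials. It follows that
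$$(y_1-y_r-1)\min_{[y_r,y_1]}\Delta H\ \le\ \eta_1-\eta_r\ \le\ (y_1-y_r+1)\max_{[y_r,y_1]}\Delta H.\tag{3}$$

Rényi's representation [5] states that, jointly in $r$, we have $\eta_1-\eta_r=\sum_{j<r}\xi_j/j$, where $\xi_1,\xi_2,\dots$ are independent standard exponentials. The series $\sum_j(\xi_j-1)/j$ converges almost surely. So $\inf_{r\ge2}(\log r)^{-1}\sum_{j<r}\xi_j/j$ is almost surely positive. Therefore whp, uniformly in $K$,
$$\eta_1-\eta_r\ge\ell^{-1}\log r\qquad\text{for all }r\le K.\tag{4}$$

## 3. A clear lead wins

**Lemma 1.** *Fix $1<a<b$. Start the conclave process from a state $x_1\ge\dots\ge x_n$ satisfying*
$$g:=\log\frac{x_1}{x_2}\le1,\qquad \log\frac{x_1}{x_r}\ge L^{-a}\log r\ \ (r\le n_0),\qquad \frac{nx_1^\alpha}{\sum_ix_i^\alpha}\ge L^{2b}.$$
*Then whp, uniformly over such states, candidate $1$ is the only leader at all times, and absorption takes $\log_\alpha(L/g)+O(1)$ rounds.*

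*Proof.* Let $\mu_t(r)=nX_t(r)^\alpha/Z_t$ be the conditional mean of $X_{t+1}(r)$. By (1), Markov's inequality and a union bound, whp the following hold for all $t\le L$ and $r\le n$:
$$\big|\sqrt{X_{t+1}(r)}-\sqrt{\mu_t(r)}\big|\le\ell\log(r+1),\qquad n-X_{t+1}(1)\le L^2\big(n-\mu_t(1)\big).\tag{5}$$
We assume (5), and the rest of the proof is deterministic.

Put $g_t(r)=\log(X_t(1)/X_t(r))$ and $\varepsilon_r=\frac16L^{-a}\log r$. Note that $\varepsilon_r\le\delta:=L^{1-a}=o(1)$. With all extrema taken over $r\ge2$, define
$$G_t=\min g_t(r),\quad G_t^\pm=\min\big(g_t(r)\pm\varepsilon_r\big),\quad S_t=\max X_t(r),\quad \nu_t=\max\mu_t(r).$$
Let $\tau$ be the first time that $G_t>L/(2\alpha)$.

*Step 1: up to time $\tau$.* We show by induction on $t\le\min(\tau,\ell^2)$ that
$$\tfrac12\alpha^tg\le G_t^-\le G_t\le G_t^+\le2\alpha^tg,\tag{6}$$
$$\nu_t\ge v_t:=(1-\delta)^{2t}e^{-\alpha}L^{2b}\qquad\text{if }t<\tau.\tag{7}$$
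Since $g_0(r)$ is nondecreasing and $\log n_0\ge L/3$, we have $g_0(r)\ge2\varepsilon_r$ for every $r\le n$. This gives (6) at $t=0$. Also $\nu_0=e^{-\alpha g}\mu_0(1)$, which gives (7).

Suppose both hold at some $t<\min(\tau,\ell^2)$. Then $\mu_t(1)\ge\nu_t\ge cL^{2b}$. Call $r\ge2$ a *contender* if $\mu_t(r)\ge\nu_t/2$. For $r=1$ and for each contender, (5) gives
$$X_{t+1}(r)=\mu_t(r)\big(1+O(\ell L^{-b}\log(r+1))\big).$$
Since $b>a$, it follows that $S_{t+1}\ge(1-\delta)\nu_t$, and that each contender satisfies
$$|g_{t+1}(r)-\alpha g_t(r)|\le(\alpha-1)\varepsilon_r.\tag{8}$$
Every other $r\ge2$ has $X_t(r)<2^{-1/\alpha}S_t$ and, by (5), $X_{t+1}(r)\le(\frac12+o(1))S_{t+1}$. The margins $\varepsilon_r$ are $o(1)$, so the minima defining $G_t^\pm$ and $G_{t+1}^\pm$ are attained at contenders. Now (8) yields $G_{t+1}^-\ge\alpha G_t^-$ and $G_{t+1}^+\le\alpha G_t^+$. This proves (6) at $t+1$.

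If $t+1<\tau$, the bound $Z_{t+1}\le X_{t+1}(1)^\alpha+nS_{t+1}^{\alpha-1}$ gives
$$\frac1{\nu_{t+1}}\le\frac{e^{\alpha G_{t+1}}}n+\frac1{S_{t+1}}\le\frac1{\sqrt n}+\frac1{(1-\delta)v_t}\le\frac1{v_{t+1}}.$$
This completes the induction.

Since $g\ge L^{-a}\log2$, (6) forces $\tau\le\ell^2$. Applying (6) at $\tau-1$ and $\tau$ gives $\tau=\log_\alpha(L/g)+O(1)$. It also gives $G_\tau<\infty$, so the process is not yet absorbed at time $\tau$.

*Step 2: a bounded number of further rounds.* Let $\rho_t=S_t/X_t(1)$ and $Q_t=(n-X_t(1))/X_t(1)$. Suppose that $t\le L$ and $0<\rho_t\le n^{-1/(3\alpha)}$. Since $Z_t\le nX_t(1)^{\alpha-1}$, we have $\mu_t(1)\ge X_t(1)\ge1/\rho_t$. Moreover,
$$n-\mu_t(1)=\mu_t(1)\sum_{r\ge2}\big(X_t(r)/X_t(1)\big)^\alpha\le\mu_t(1)\rho_t^{\alpha-1}Q_t .$$
The first part of (5) gives $X_{t+1}(1)\ge\mu_t(1)/2$ and $S_{t+1}\le2\rho_t^\alpha\mu_t(1)+L^3$. Using also the second part, we get
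$$\rho_{t+1}\le L^4\rho_t,\qquad Q_{t+1}\le2L^2\rho_t^{\alpha-1}Q_t\le n^{-(\alpha-1)/(4\alpha)}Q_t.$$
Because $\rho_\tau<n^{-1/(2\alpha)}$, these estimates apply for $J=\lceil8\alpha/(\alpha-1)\rceil$ consecutive rounds from time $\tau$, unless candidate $1$ wins sooner. Since $Q_\tau<n$, we obtain $Q_{\tau+J}<1/n$. This means that $X_{\tau+J}(1)=n$. ∎

## 4. Independent candidates

Define a Markov chain, not depending on $n$, as follows. Set $Y_0=1$. Given the past, $Y_t$ is Poisson with mean
$$\Lambda_t=\gamma_tY_{t-1}^\alpha,\qquad\text{where }\gamma_t=1/\mathbb E Y_{t-1}^\alpha .$$
By induction, each $Y_t$ has finite moments of all orders. The same is true with any other constants in place of the $\gamma_t$.

**Lemma 2.** *The conclave process can be coupled with $n$ independent copies $(Y_t(i))_{t\ge0}$ of this chain so that, for each fixed $t\ge1$, the following hold with probability $1-O(L^{-2})$:*

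* *$Z_t\asymp n$;*
* *the vectors $X_t(\cdot)$ and $Y_t(\cdot)$ have the same $n_0$ largest values;*
* *they have the same leaders, provided that $Y_t(\cdot)$ has fewer than $n_0$ leaders.*

*Proof.* Take independent unit-rate Poisson processes $N_{t,i}$, and let $\theta_t=L^{t+1}/\sqrt n$. Starting all coordinates from $1$, set
$$X_t(i)=N_{t,i}\big(\sigma_tX_{t-1}(i)^\alpha\big),\qquad Y_t(i)=N_{t,i}\big(\gamma_tY_{t-1}(i)^\alpha\big),$$
$$Y^\pm_t(i)=N_{t,i}\big((1\pm\theta_t)\gamma_tY^\pm_{t-1}(i)^\alpha\big).$$
Here $\sigma_t$ is the least value that makes $\sum_iX_t(i)=n$. By superposition of Poisson processes, $X$ is the conclave process, and $\sigma_tZ_{t-1}$ is a sum of $n$ independent standard exponentials. Clearly $Y^-\le Y\le Y^+$. Each moment of $Y_t^+(i)$ is bounded uniformly in $n$, by comparison with the chain with constants $2\gamma_t$.

Given $Y^+$, the points counted by $Y_s^+(i)$ are uniformly distributed in their interval. If $Y^-(i)$ and $Y^+(i)$ first differ at time $s$, then one of these points lies in the last fraction $2\theta_s$ of that interval. Hence
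$$\mathbb P\big(Y_t^-(i)\ne Y_t^+(i)\mid Y^+\big)\le2\theta_t\sum_{s\le t}Y_s^+(i).\tag{9}$$
Multiplying by $Y_t^+(i)^\alpha$ and taking expectations gives $\mathbb EY_t^+(i)^\alpha-\mathbb EY_t^-(i)^\alpha=O(\theta_t)$. So both expectations equal $1/\gamma_{t+1}+O(\theta_t)$. By Chebyshev's inequality, with probability $1-O(L^{-2})$ we have, for all $0\le s\le t$,
$$\sum_iY_s^\pm(i)^\alpha=(1+O(\theta_s))\frac n{\gamma_{s+1}},\qquad \sigma_{s+1}Z_s=(1+O(\theta_s))\,n.$$
On this event, $Y_s^-\le X_s\le Y_s^+$ implies $\sigma_{s+1}=(1+O(\theta_s))\gamma_{s+1}$. Since $\theta_s=o(\theta_{s+1})$, that implies $Y_{s+1}^-\le X_{s+1}\le Y_{s+1}^+$. By induction, $Y_t^-\le X_t\le Y_t^+$ and $Z_t\asymp n$.

Let $I$ consist of the $n_0$ candidates with the largest $Y_t^+(i)$, breaking ties by index. The bounded moments show that $Y_s^+(i)\le n^{1/12}$ for all $i$ and all $s\le t$, with probability $1-O(1/n)$. By (9), $Y_t^-=Y_t^+$ on $I$, except with probability $O(n_0\theta_tn^{1/12})=o(L^{-2})$. In that case $X_t=Y_t$ on $I$, and off $I$ both vectors are at most $\min_IY_t$. The last two claims follow. ∎

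The first-round counts $Y_1(i)$ are Poisson with mean $1$. Define $m$ by $m!\le n<(m+1)!$, so that $m\sim L/\ell$.

**Lemma 3.** *With probability $1-O(m^{-2})$, the two largest values of $Y_1(\cdot)$ lie in $[m-1,m+2]$, and for every integer $d\ge0$ at most $L^{d+5}$ candidates are within $d$ of the maximum. Moreover, $\mathbb P(U)\ge c/m$ and $\mathbb P(U^c)\ge c$.*

*Proof.* The count $A_j=\#\{i:Y_1(i)\ge j\}$ is binomial, with $n/(e\,j!)\le\mathbb EA_j\le n/j!$. Thus
$$\mathbb EA_{m+3}\le m^{-2},\qquad \mathbb EA_{m-1}\ge m/e,\qquad \mathbb EA_{m-1-d}\le L^{d+2}\quad(0\le d<m).$$
By Markov's inequality and (1), with probability $1-O(m^{-2})$ we have $A_{m+3}=0$, $A_{m-1}\ge2$, and $A_{m-1-d}\le L^{d+5}$ for all $d<m$. As $A_0=n$, this proves the first claim for all $d$.

Let $q=\mathbb P(Y_1\ge m+1)$, so that $c/m\le nq\le1$. Then $\mathbb P(A_{m+1}=1)=nq(1-q)^{n-1}\ge c'/m$, and this event gives a unique leader. Also $\mathbb P(A_{m+1}=0)\ge1/4$. Given $A_{m+1}=0$, the count $A_m$ dominates $\mathrm{Bin}(n,1/(en))$, so a tie has probability at least $c$. Lemma 2 transfers both bounds to $X_1$. ∎

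## 5. The tail of one candidate

Let $p_t(y)=\mathbb P(Y_t=y)$, which is positive for all $t\ge1$ and $y\ge0$. Let $\beta_t=\alpha^{1-t}$. Note that $\beta_t\ge1/2$ exactly when $t\le k$.

**Lemma 4.** *For $1\le t\le k$, as $y\to\infty$,*
$$\log\frac{p_t(y)}{p_t(y+1)}\asymp y^{\beta_t-1}\log y.\tag{10}$$
*For $2\le t\le k$, there is $c>0$ such that, as $y\to\infty$,*
$$\mathbb P\big(\Lambda_t\ge y/2\ \text{ and }\ \sqrt y-\sqrt{\Lambda_t}\ge c\log y\ \big|\ Y_t=y\big)\to1.\tag{11}$$

*Proof.* For $t=1$ we have $p_1(y)/p_1(y+1)=y+1$. Now let $2\le t\le k$, which implies $\alpha\le2$, and assume (10) for $t-1$. Put
$$D=y^{\beta_t}\log y,\qquad\text{so that}\qquad \sqrt y\log y\le D=o(y).$$
We show that, given $Y_t=y$, the difference $y-\Lambda_t$ is of order $D$.

Given $Y_t=y\ge1$, the variable $\Lambda_t$ takes the value $\lambda_j=\gamma_tj^\alpha$, for $j\ge1$, with probability
$$\pi(j)\propto p_{t-1}(j)\,e^{-\lambda_j}\lambda_j^y .$$
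Therefore
$$\log\frac{\pi(j+1)}{\pi(j)}=\int_{\lambda_j}^{\lambda_{j+1}}\Big(\frac{y-\phi(\lambda)}\lambda-1\Big)\,d\lambda,\tag{12}$$
where $\phi$ is the step function
$$\phi(\lambda)=\frac{\log(p_{t-1}(j)/p_{t-1}(j+1))}{\log(\lambda_{j+1}/\lambda_j)}\qquad(\lambda_j\le\lambda<\lambda_{j+1}).$$
By the induction hypothesis, $\phi(\lambda)\asymp\lambda^{\beta_t}\log\lambda$ as $\lambda\to\infty$. So there are constants $0<\kappa<1<B$ such that, for large $y$, we have $\phi\le BD$ on $[\lambda_1,y]$ and $\phi\ge4\kappa D$ on $[y/2,\infty)$. The integrand in (12) is then

* at least $\kappa D/y$ for $\lambda\le y-2BD$;
* at most $-\kappa D/y$ for $\lambda\ge y-3\kappa D$.

Near $y$, the points $\lambda_j$ have spacing $O(y^{1-1/\alpha})=O(\sqrt y)=o(D)$. So each of the intervals $[y-3BD,\,y-2BD]$ and $[y-3\kappa D,\,y-2\kappa D]$ contains such a point. Integrate (12) outward from these two points, and use $\pi\le1$. For every $\lambda_j$ outside the window $V=[y-4BD,\,y-\kappa D]$, this gives
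$$\pi(j)\le e^{-\kappa^2D^2/y}\le e^{-\kappa^2\log^2y}.$$
For $\lambda_j>y^2$, it also gives $\pi(j)\le e^{-\kappa D\lambda_j/(2y)}\le e^{-\sqrt{\lambda_j}}$. Use the first bound for the $O(y^2)$ indices with $\lambda_j\le y^2$, and the second for the rest. We obtain
$$\sum_{\lambda_j\notin V}(y+\lambda_j)\,\pi(j)\to0.$$
This implies (11), since $\sqrt y-\sqrt\lambda\ge\kappa D/(2\sqrt y)\ge\frac\kappa2\log y$ for $\lambda\in V$. It also implies $\mathbb E[y-\Lambda_t\mid Y_t=y]\asymp D$.

Finally, the identity $p_t(y)=\mathbb E[e^{-\Lambda_t}\Lambda_t^y]/y!$ gives Robbins' formula [6]:
$$\frac{p_t(y+1)}{p_t(y)}=\frac{\mathbb E[\Lambda_t\mid Y_t=y]}{y+1}.$$
Hence $1-p_t(y+1)/p_t(y)\asymp D/y$, which proves (10). ∎

## 6. Proof of the theorem for $\alpha\le2$

Here $k\ge2$.

**The gaps in rounds $2,\dots,k$.** Fix $2\le t\le k$. Write $\beta=\beta_t<1$ and $h(y)=y^{\beta-1}\log y$. The function $h$ eventually decreases to $0$. By (10), for large $y$ and all $d\ge0$,
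$$e^{-Cd\,h(y)}\le\frac{p_t(y+d)}{p_t(y)}\le e^{-cd\,h(y+d)}\le e^{-c'd\,h(y)}+e^{-c'd^\beta}.$$
The last step treats $d\le y$ and $d>y$ separately. Summing over $d$ in (2) gives $R(y)\asymp1/h(y)$. Hence $\Delta H(y)\asymp h(y)$ and $H(y)\asymp y^\beta\log y$.

Let $y_1\ge\dots\ge y_n$ be the ordered values of $Y_t(\cdot)$, realized as in Section 2. The expected numbers of exponentials above $L/2$ and above $2L$ are $\sqrt n$ and $1/n$. So whp $L/2\le\eta_{n_0}\le\eta_1\le2L$. Consequently
$$y_1\asymp y_{n_0}\asymp(L/\ell)^{\alpha^{t-1}},\tag{13}$$
and $\Delta H\asymp L/y_1=o(1/\ell)$ on $[y_{n_0},y_1]$. By (4), the terms $\pm1$ in (3) are negligible. Thus whp
$$\log\frac{y_1}{y_r}\asymp\frac{y_1-y_r}{y_1}\asymp\frac{\eta_1-\eta_r}L\ge\frac{\log r}{\ell L}\qquad(2\le r\le n_0).\tag{14}$$
By Lemma 2, (13) and (14) also hold for $X_t$. In particular, whp $X_t$ and $Y_t$ have the same unique leader.

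**Absorption.** Choose $1<a<b<\alpha^k/2$. By (13), (14) and $Z_k\asymp n$, whp the state $X_k$, after relabelling, satisfies the hypotheses of Lemma 1 with $g\asymp\xi_1/L$. By the Markov property, whp the leader of round $k$ remains the only leader forever, and
$$T=2\log_\alpha L-\log_\alpha\xi_1+O(1).$$
This proves (a), the uniqueness claim in (c), and the case $\alpha^t>2$ of (c).

**Earlier leaders lose.** Let $w$ be the leader of $Y_k(\cdot)$ with the least index. We have just shown that whp $w=W$.

Fix $2\le s\le k$, and condition on all $Y_u(i)$ with $s\le u\le k$ and $i\le n$. This determines $w$. By independence of the chains and the Markov property, $\Lambda_s(w)$ then has the conditional law in (11), with $y=Y_s(w)$. Suppose that $Y_s(w)\ge L^c$ whp. Then (11) shows that whp $Y_{s-1}(w)\ge L^{c'}$ and
$$\sqrt{Y_s(w)}-\sqrt{\Lambda_s(w)}\ge c'\ell.\tag{15}$$
By (13), whp $Y_k(w)\ge L$. So downward induction gives (15) whp for all $s=k,\dots,2$.

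On the other hand, whp $Y_{s-1}(\cdot)$ has at most $L^5$ leaders, by Lemma 3 or (14). Condition now on such a vector $Y_{s-1}(\cdot)$ alone. By (1), the probability that one of its leaders satisfies the inequality in (15) is at most $2L^5e^{-(c'\ell)^2}=o(1)$. So whp $w$ is not a leader of $Y_{s-1}(\cdot)$.

By Lemma 2, whp $W\notin\mathcal L_t$ for $1\le t<k$. These are exactly the rounds with $\alpha^t\le2$, so (c) follows. ∎

## 7. Proof of the theorem for $\alpha>2$

The exceptional events in Lemmas 2 and 3 have probability $O(m^{-2})$, while $\mathbb P(U)$ and $\mathbb P(U^c)$ are both at least $c/m$. So the conclusions of these lemmas hold whp under either conditioning. Let $x_1\ge\dots\ge x_n$ be the ordered values of $X_1$.

**A unique first-round leader.** Given $U$, whp $g=\log(x_1/x_2)\asymp1/m$ and $nx_1^\alpha/Z_1\asymp m^\alpha$. For $2\le r\le n_0$, put $d=x_1-x_r\ge1$. Lemma 3 gives $\log r\le(d+5)\ell\le6d\ell$, and so
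$$\log\frac{x_1}{x_r}\ge\frac d{x_1}\ge\frac{\log r}{7L}.$$
Thus Lemma 1 applies to $X_1$ with any $1<a<b<\alpha/2$. Whp the first leader remains the only leader forever, and $T=\log_\alpha(Lm)+O(1)$. This is the first half of (b).

**A tie.** Condition on a vector $Y_1(\cdot)$ that has the properties in Lemma 3 and has $K\ge2$ leaders. Let $M$ be its maximum, and let $\lambda=\gamma_2M^\alpha\asymp m^\alpha$. A candidate $i$ with $Y_1(i)=M-d$ has
$$\sqrt{\Lambda_2(i)}=\sqrt\lambda\,(1-d/M)^{\alpha/2}\le\sqrt\lambda-cd\,m^{\alpha/2-1}.$$
By (1), the inequality $|\sqrt{Y_2(i)}-\sqrt{\Lambda_2(i)}|\le(d+1)\ell$ holds for all $d\ge0$ and all such $i$, except with probability at most
$$\sum_{d\ge0}2L^{d+5}e^{-(d+1)^2\ell^2}=o(1).$$
Since $\ell=o(m^{\alpha/2-1})$, whp all $K$ leaders finish round 2 ahead of everyone else, with counts within $3\ell\sqrt\lambda$ of $\lambda$.

These $K$ counts are independent Poisson variables with mean $\lambda$. Let $p$ be their mass function, and let $y_1\ge y_2$ be the two largest. For $y\le\lambda+3\ell\sqrt\lambda$ and $0\le j\le\sqrt\lambda/\ell$,
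$$\frac{p(y+j)}{p(y)}\ge\Big(1+\frac{4\ell}{\sqrt\lambda}\Big)^{-j}\ge e^{-4}.$$
By (2), $\Delta H(y)=O(\ell/\sqrt\lambda)$ in this range. Then (3) and (4) give $y_1-y_2\ge c\sqrt\lambda/\ell^2$ whp. We also have $y_1-y_2\le6\ell\sqrt\lambda$.

By Lemma 2, whp given $U^c$, the maximum of $X_2$ is of order $m^\alpha$, and its logarithmic lead $g$ satisfies
$$c\,\ell^{-2}m^{-\alpha/2}\le g\le C\ell\,m^{-\alpha/2}.$$
Since $\alpha>2$, we can choose $1+\alpha/2<a<b<\alpha^2/2$. Then $g\ge L^{1-a}\ge L^{-a}\log r$ for all $r\le n$, and $ny_1^\alpha/Z_2\asymp m^{\alpha^2}$ exceeds $L^{2b}$. So Lemma 1 applies to $X_2$. Whp the leader of round 2, who belongs to $\mathcal L_1$, remains the only leader forever, and
$$T=\log_\alpha(L/g)+O(1)=\Big(1+\frac\alpha2\Big)\log_\alpha L+O(\log\ell).$$
This completes (b). In both cases, whp $W\in\mathcal L_1$ and $\mathcal L_t=\{W\}$ for all $t\ge2$, which proves (c). ∎
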